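\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Rh}{R_{\rm h}}
\newcommand{\Eav}{E_{\rm av}}
\newcommand{\Epk}{E_{\rm pk}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\ucr}{u_{\rm cr}}
\newcommand{\tcr}{t_{\rm cr}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calW}{{\cal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{On the Reliability Function of Encoder--Assisted\\ Communication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the additive white Gaussian noise channel with a helper that sees the noise non--causally and describes it to the encoder at rate $\Rh$. The known bounds on the reliability function, due to Merhav (2021), meet at no rate between $\Rh$ and capacity. We determine this function exactly at all rates above a critical rate when the signal--to--noise ratio $\gamma$ exceeds an absolute constant, and on an interval of rates below capacity for every $\gamma$. Under a per--codeword power constraint, it is Shannon's sphere--packing exponent, shifted by $\Rh$. Under an expected power constraint, it is a larger function, given in closed form. For small $\gamma$, both formulas are exceeded at some rates above the critical rate. Under the expected constraint, we also show that the error exponent is infinite on an interval of rates beyond $\Rh$, whose right end is $\Rh+\frac12\log\gamma+o(1/\gamma)$ for large $\gamma$. In particular, the weak sphere--packing bound needs the per--codeword constraint. Finally, for modulo--additive channels, we find the reliability function at low rates as well as high rates.\\

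\noindent
{\bf Index Terms:} reliability function, encoder--assisted, sphere--packing, optimal transport, additive channel.
\end{abstract}

\section{Introduction}

Lapidoth and Marti \cite{LM20} introduced a model of communication over an additive channel, in which a helper observes the noise vector and describes it to the encoder using $\Rh$ nats per channel use. The helper does not know the message and has no link to the decoder. For the additive white Gaussian noise (AWGN) channel with signal--to--noise ratio (SNR) $\gamma$, they showed that the capacity is $\Rh+C_0$, where $C_0=\frac12\log(1+\gamma)$. Their scheme, called flash helping, spends all the help on a vanishing fraction of the block.

Error exponents for this model were studied by Merhav \cite{Merhav21}. His main theorem states that the exponent is unlimited for $R<\Rh$, and that any exponent achievable without help at rate $R-\Rh$ is achievable with help at rate $R$. He also gave an upper bound, the weak sphere--packing (WSP) bound, and pointed out the obstacle to a tight converse: the input may depend on the noise in an arbitrary way. The two bounds differ throughout $(\Rh,\Rh+C_0)$. They were later used by Khina and Merhav \cite{KM23}, and we know of no improvement of either one.

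In this work, we improve both bounds and make them meet. The answer depends on whether the power constraint holds in expectation, as in \cite{Merhav21}, or for every codeword. We denote the two reliability functions by $\Eav$ and $\Epk$. Our findings are as follows.
\begin{enumerate}
\item If $\gamma$ exceeds an absolute constant, then for every $\Rh>0$, both functions are determined at all rates above their critical rates. There, $\Epk(R)=\Esp(R-\Rh)$, where $\Esp$ is Shannon's sphere--packing exponent \cite{Shannon59}, and $\Eav$ is given parametrically by
\[
R=\Rh+\frac12\log\frac{1+\gamma-2u}{1-u^2/\gamma},\qquad \Eav(R)=-\frac12\log\left(1-\frac{u^2}{\gamma}\right).
\]
\item For every $\gamma$, the same formulas hold on an interval of rates below capacity. For small $\gamma$, they do not hold all the way down to the critical rate.
\item At low rates, the help is worth more than a noiseless bit pipe. The function $\Eav$ is infinite on an interval beyond $\Rh$, which contradicts the WSP bound as stated in \cite[Theorem 2]{Merhav21}. That bound is valid for $\Epk$, and we show that it has the correct order of growth, $1/(R-\Rh)$, as $R\downarrow\Rh$.
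\item For the modulo--additive channel, the WSP bound is tight, also below the critical rate.
\end{enumerate}
The Gaussian problem is not solved completely. Our bounds leave a gap at rates below the critical rate, and unless the SNR is large, also at some rates above it. We have not evaluated the absolute constants.

The main technical step is the converse. Its change of measure makes the noise negatively correlated with the input, while keeping the law of the noise and the law of the input. It is built from a transport problem with an information constraint, a type of problem studied in \cite{BWO23}. It is analyzed by resampling the help given the output, in the manner of the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao10}. The direct part combines flash helping with two other known ideas. One is to spend high power on rare events, as in feedback schemes \cite{KLW,MGW}. The other is to let the helper choose among several codes, as done in \cite{KM23} with a helper that knows the message.

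The paper is organized as follows. Section \ref{nc} fixes the notation, and Section \ref{pso} describes the model. Section \ref{awgn} treats the AWGN channel, and Section \ref{ma} treats the modulo--additive channel.

\section{Notation Conventions}
\label{nc}

Capital letters denote random variables, and lower case letters their values. Vectors have length $n$ unless stated otherwise, and $|x|$ is the Euclidean norm. For random vectors, we write
\[
\ip{A}{B}=\frac1n\E\{A\cdot B\},\qquad \|A\|=\sqrt{\ip{A}{A}}.
\]
Entropy, differential entropy, mutual information and divergence are denoted by $H$, $h$, $I$ and $D$, and logarithms are natural. We write $[x]_+=\max\{x,0\}$, and
\[
d(s)=\tfrac12(s-1-\log s)\quad\mbox{for } s\ge1,\qquad d(s)=0\quad\mbox{for } s<1.
\]
By the Chernoff bound, a standard Gaussian vector satisfies $\Pr\{|Z|^2>ns\}\le e^{-nd(s)}$.

\section{Problem Setting and Objectives}
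\label{pso}

The channel is $Y=X+Z$ with $Z\sim\calN(0,I_n)$. The message $M$ is uniform over $e^{nR}$ values and independent of $Z$. The helper sends to the encoder a function $T=T(Z)$ with at most $e^{n\Rh}$ values, where $\Rh>0$. The encoder transmits $X=\phi(M,T)$, and an error occurs if the decoder output, $\psi(Y)$, differs from $M$. We consider the {\it expected} and the {\it per--codeword} power constraints,
\[
\E\{|\phi(M,T)|^2\}\le n\gamma\qquad\mbox{and}\qquad \max_{m,t}|\phi(m,t)|^2\le n\gamma.
\]
Our objective is the reliability function, $\limsup_{n\to\infty}-\frac1n\log\inf_{\phi,\psi,T}\Pr\{\mbox{error}\}$, which is denoted by $\Eav(R)$ under the first constraint and by $\Epk(R)$ under the second.

Two curves will be needed. The first is Shannon's exponent \cite{Shannon59}, \cite[Section 7.4]{Gallager68}, which we write parametrically, for $0\le t\le\gamma$, as
\begin{equation}
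\label{sp}
R_t=\frac12\log\frac{1+\gamma-t}{1+t-t^2/\gamma},\qquad \Esp(R_t)=\frac12\left[t-\log\left(1+t-\frac{t^2}{\gamma}\right)\right].
\end{equation}
Without help, $\Esp(R_t)$ is achievable under the per--codeword constraint for $t\le\tcr$, where $\tcr=1+\gamma/2-\sqrt{1+\gamma^2/4}<1$ corresponds to the critical rate. The second curve is defined, for $|u|<\sqrt\gamma$, by
\begin{equation}
\label{Fr}
F_\gamma(u)=-\frac12\log\left(1-\frac{u^2}{\gamma}\right),\qquad r_\gamma(u)=\frac12\log(1+\gamma-2u)+F_\gamma(u).
\end{equation}
As $u$ goes from $0$ to $\min\{1,\gamma\}$, $r_\gamma(u)$ decreases from $C_0$ to $[\frac12\log\gamma]_+$. The derivative of $r_\gamma+F_\gamma$ has the sign of $-3u^2+2(1+\gamma)u-\gamma$. Hence $r_\gamma+F_\gamma$ decreases up to
\[
\ucr=\tfrac13\left(1+\gamma-\sqrt{1-\gamma+\gamma^2}\right)<\min\{\tfrac12,\gamma\},
\]
and increases afterwards. We denote its minimum by $g(\gamma)$.

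\section{The AWGN Channel}
\label{awgn}

\subsection{Achievability}

For $R>0$, define
\[
L_0(R,\gamma)=\begin{cases}
\infty & R<\frac12\log\gamma\\
g(\gamma)-R & \frac12\log\gamma\le R\le r_\gamma(\ucr)\\
F_\gamma(u) & R=r_\gamma(u),\ 0\le u\le\ucr\\
0 & R\ge C_0
\end{cases}
\]
and
\[
L(R,\gamma)=\sup_{0<\kappa\le1}\kappa L_0\left(\frac R\kappa,\frac\gamma\kappa\right).
\]
Both functions are lower semicontinuous in $(R,\gamma)$, and $L_0(R,\gamma)\ge g(\gamma)-R$ everywhere.

\begin{theorem}
\label{thm1}
For $R<\Rh$, the error probability can be made zero under either constraint. For $R>\Rh$,
\begin{equation}
\label{lb}
\Eav(R)\ge L(R-\Rh,\gamma),\qquad \Epk(R)\ge\inf_{s\ge1}\left[d(s)+L\left(R-\Rh,\frac\gamma s\right)\right].
\end{equation}
\end{theorem}

The proof uses two lemmas. The first is flash helping with modulo precoding \cite{Tomlinson71}; a similar device appears in \cite{LWY23}.

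\begin{lemma}
\label{pipe}
One channel use, with an input in $[0,1)$ and $\ell$--valued help, conveys an $\ell$--valued symbol without error.
\end{lemma}

\noindent{\it Proof.} The helper sends $q=\lfloor\ell z\rfloor\bmod\ell$. To convey $i\in\{0,\ldots,\ell-1\}$, the encoder transmits $x=((i-q)\bmod\ell)/\ell$. Then $\lfloor\ell y\rfloor\bmod\ell=i$. $\Box$\\

Lemma \ref{pipe} settles the case $R<\Rh$. It also lets the helper reach the decoder. Let a {\it label} be a function of the remaining noise samples that takes polynomially many values. The helper can give the label to the encoder, which forwards it through Lemma \ref{pipe}, along with $n(\Rh-o(1))$ nats of the message. From now on, labels are therefore known to both parties.

\begin{lemma}
\label{bounded}
Let $E<L(R,\gamma/s)$. For large $n$, there is a random ensemble of labeled codes, of rate $R$ and with codeword energies at most $n\gamma$, whose average error probability is at most $e^{-nE}$ for every fixed noise vector with $|z|^2\le ns$.
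\end{lemma}

\noindent{\it Proof.} By scaling, let $s=1$. Some cyclic window of $\lfloor\kappa n\rfloor$ coordinates contains noise energy at most $\lfloor\kappa n\rfloor$. The label points to such a window, and only this window is used, with power $\gamma/\kappa$. So it suffices to prove the lemma for $L_0$.

Suppose first that $R<\frac12\log\gamma$. Let $v_n$ be the volume of the ball of radius $\sqrt n$, let $Z_0$ be uniform on its boundary, and let $f(x)=\Pr\{|Z_0-x|\le\sqrt n\}$, so that $\int f=v_n$. By the Minkowski--Hlawka theorem (see \cite{Loeliger97}), there is a lattice of covolume $4v_n$ over whose non--zero points $f$ sums to at most $1/2$. Thus $Z_0$ lies in the interior of the Voronoi cell with probability at least $1/2$. Some translate of the lattice has at least $\gamma^{n/2}/4$ points in the ball of radius $\sqrt{n\gamma}$, and these form the code. Take $n^2$ independent random rotations of the code, and let the label name one whose open Voronoi cell contains $z$. All messages are then decoded correctly. As the cell is convex, such a rotation fails to exist with probability at most $2^{-n^2}$.

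Otherwise, draw the codewords independently and uniformly from the sphere $|x|^2=n\gamma$, and use minimum--distance decoding. The decoding regions are convex, so we may assume that $|z|^2=n$. The large deviations rate of $u=-x\cdot z/n$ is $F_\gamma(u)$. For $u<\gamma$, the angle between $x$ and $y$ is acute, and its sine is $e^{-r_\gamma(u)}$. A competing codeword is then closer to $y$ with probability of exponential order $e^{-nr_\gamma(u)}$. The union bound gives the exponent
\[
\inf_u\{F_\gamma(u)+[r_\gamma(u)-R]_+\},
\]
where values $u>\gamma$ can be ignored, since $r_\gamma(\gamma)=0$ when $\gamma<1$. This is always at least $g(\gamma)-R$. If $R=r_\gamma(u^*)$ with $0\le u^*\le\ucr$, it is at least $F_\gamma(u^*)$, because $F_\gamma$ increases to the right of $u^*$, and $r_\gamma+F_\gamma$ decreases up to $u^*$. $\Box$\\

\noindent{\it Proof of Theorem \ref{thm1}.} After Lemma \ref{pipe}, a rate of $R-\Rh+o(1)$ remains to be sent. By lower semicontinuity, arbitrarily small changes in rate and power do not affect the bounds.

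Under the expected constraint, use Lemma \ref{bounded} with $s=1+\epsilon$ and with power slightly below $\gamma$. The label also flags the event $|Z|^2>ns$. On this event, the encoder sends a point of a cubic grid with $\lceil e^R\rceil$ levels per coordinate and spacing $e^{nd(s)/4}$. This adds $O(ne^{-nd(s)/2})$ to the expected energy, and a doubly exponentially small term to the error probability. Now fix a good member of the ensemble and let $\epsilon\to0$.

Under the per--codeword constraint, let $s_i=1+i\epsilon$. The label includes the least $i\ge1$ with $|Z|^2\le ns_i$, and Lemma \ref{bounded} is used with $s=s_i$. The index $i$ has probability at most $e^{-nd(s_{i-1})}\le e^{-n[d(s_i)-\epsilon/2]}$. For any finite target exponent, finitely many indices suffice, and an error is declared beyond them. Letting $\epsilon\to0$ gives (\ref{lb}). $\Box$\\

\noindent{\bf Discussion.}\\

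\noindent{\it Infinite exponents beyond $\Rh$.} Taking $\kappa=\min\{1,\gamma/e\}$ shows that $\Eav(R)=\infty$ whenever $R-\Rh<C_\infty(\gamma)$, where
\[
C_\infty(\gamma)=\begin{cases}\gamma/(2e)&\gamma\le e\\ \frac12\log\gamma&\gamma\ge e.\end{cases}
\]
The WSP bound equals $d(s^*)$ with $s^*=\gamma/(e^{2(R-\Rh)}-1)$, which is finite for all $R>\Rh$. So it cannot hold under the expected constraint. Its proof runs the code with a larger noise variance, and an encoder that depends on the noise may then exceed its expected power. Under the per--codeword constraint, this cannot happen, and the proof is valid.\\

\noindent{\it Low rates under the per--codeword constraint.} Let $s_*$ solve $C_\infty(\gamma/s_*)=R-\Rh$. Theorem \ref{thm1} and the WSP bound give, for all $R>\Rh$,
\[
d(s_*)\le\Epk(R)\le d(s^*),\qquad s^*\le e\cdot s_*.
\]
Hence $\Epk(R)$ is of exact order $1/(R-\Rh)$ as $R\downarrow\Rh$. The lower bound of \cite{Merhav21} never exceeds $\Esp(0)=\gamma/2$ in this range.

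\subsection{Converse Bound}

\begin{theorem}
\label{thm2}
For every $u_0\in(0,1)$, there is $c\in(0,1/4)$, depending only on $u_0$, such that the following hold for all $\gamma$ and $\Rh$.
\begin{enumerate}
\item[(a)] If $0<u<u_0$ and $u\sqrt{1+\gamma}<c\gamma$, then $\Eav(R)\le F_\gamma(u)$ for all $R\ge\Rh+r_\gamma(u)$.
\item[(b)] If $0<t<u_0/(1-u_0)$ and $t\sqrt{1+\gamma}<c\gamma$, then $\Epk(R)\le\Esp(R_t)$ for all $R\ge\Rh+R_t$.
\end{enumerate}
\end{theorem}

Both parts follow from one lemma.

\begin{lemma}
\label{core}
Let $u$ and $\gamma$ be as in part (a), with $c$ small enough. Consider rate--$R$ codes for an infinite sequence of block lengths, and sets $\calA_n$, $\calB_n$, such that $\Pr\{Z\in\calA_n\}\to1$, $\Pr\{(M,T)\in\calB_n\}$ is bounded away from zero, and $|\phi(m,t)|^2\le n\gamma$ on $\calB_n$. Suppose that for some $E>F_\gamma(u)$,
\begin{equation}
\label{hyp}
\Pr\{\mbox{\rm error},\ Z\in\calA_n,\ (M,T)\in\calB_n\}\le e^{-nE}.
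\end{equation}
Then $R\le\Rh+r_\gamma(u)$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{thm2}.} Suppose that $\Eav(R)>F_\gamma(u)$. Choose $u'>u$ close to $u$, and then $\gamma'>\gamma$ close to $\gamma$, so that $(u',\gamma')$ satisfies the conditions of (a), $r_{\gamma'}(u')<r_\gamma(u)$, and $F_{\gamma'}(u')<\Eav(R)$. By Markov's inequality, the set $\calB_n=\{|\phi(m,t)|^2\le n\gamma'\}$ has probability at least $1-\gamma/\gamma'$. Lemma \ref{core}, with $\calA_n=\reals^n$, gives $R<\Rh+r_\gamma(u)$. This proves (a).

For (b), put $s=1+t$, $\gamma'=\gamma/s$ and $u=t/s$. Then $(u,\gamma')$ satisfies the conditions of (a), and
\[
r_{\gamma'}(u)=R_t,\qquad d(s)+F_{\gamma'}(u)=\Esp(R_t).
\]
Suppose that $\Epk(R)>\Esp(R_t)$, and run the same codes with noise $\calN(0,sI_n)$. The set $\calA_n=\{|z|^2\le n(s+\epsilon)\}$ has probability tending to one, and on it the new density is at most $e^{n[d(s)+\epsilon]}$ times the old one. After scaling by $1/\sqrt s$, Lemma \ref{core} applies with SNR $\gamma'$, with $\calB_n$ containing all pairs, and with a parameter slightly larger than $u$. Hence $R<\Rh+R_t$. $\Box$\\

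The idea of Lemma \ref{core} is as follows. We seek a measure $Q$, at divergence $F_\gamma(u)$, under which $\ip XZ=-u$. This is easy if the noise is still white and Gaussian given $T$. In general it is not, and some correlation is lost. However, a code that is nearly optimal under $Q$ must have an output that is nearly independent of $T$. We show that this forces the noise, given $T$, to be close to a component of a white Gaussian vector. The loss in correlation is then covered by the slack in Fano's inequality.

For the rest of this subsection, $H$, $h$, $I$ and $D$ are divided by $n$. Let $\calW(A)$ be the minimum of $\|A-N\|$ over all couplings in which $N$ is standard Gaussian and independent of $T$. We use four known facts, usually in conditional form.
\begin{enumerate}
\item[(F1)] {\it Talagrand's inequality} \cite{Talagrand96}. A vector $A$ can be coupled with $N\sim\calN(y,sI_n)$ so that $\|A-N\|^2\le2sD(P_A\|\calN(y,sI_n))$. The same bound therefore holds for $\|\E\{A\}-y\|^2$.
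\item[(F2)] {\it Smoothing.} Let $V=\theta A+\sqrt{1-\theta^2}N$, where $0<\theta<1$ and $N$ is an independent standard Gaussian vector, and let $\xi=V+\nabla\log q(V|T)$, with $q$ the conditional density of $V$. Then $\calW(V)\le\calW(A)$ and $\|\xi\|\le\calW(A)/|\log\theta|$. Indeed, after time $t$ of the Ornstein--Uhlenbeck flow, the divergence from the Gaussian law is at most $\calW(A)^2/(4t)$, by convexity. Its rate of decrease is the relative Fisher information, which is non--increasing \cite{BGL14}. At time $2t=|\log\theta|$, the latter is thus at most $\calW(A)^2/(4t^2)$.
\item[(F3)] {\it Maximal correlation} \cite{BGL14}. If $U$ and $G$ are jointly Gaussian standard vectors with cross--covariance $\tau I_n$, $\tau\ge0$, and $\E\{f(G)\}=0$, then $\|\E\{f(G)|U\}\|\le\tau\|f(G)\|$.
\item[(F4)] {\it Entropy power inequalities.} Besides Shannon's inequality, we use its R\'enyi version \cite{BC15}. For $p>1$ and $A$ with density $f$, let $\calN_p(A)=(\int f^p)^{-2/[n(p-1)]}$. For independent $A$ and $B$, we have $\calN_p(A+B)\ge c_p[\calN_p(A)+\calN_p(B)]$, where $c_p=p^{1/(p-1)}/e$ tends to $1$ as $p\downarrow1$.
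\end{enumerate}

\noindent{\it Proof of Lemma \ref{core}.}

\medskip\noindent{\it Step 0: Preliminaries.} By adding one coordinate, ignored by the helper and the decoder, we may assume that $|\phi(m,t)|^2=n\gamma$ on $\calB_n$. Let $P$ be the law of $(M,T,Z)$ conditioned on $\calB_n$. Under $P$, $M$ and $Z$ are independent given $T$, and $P$ has a bounded density with respect to the original law. Therefore
\begin{gather*}
H(M|T)\to R,\qquad I(M;T)\to0,\qquad D(P_Z\|\calN(0,I_n))\to0,\\
\|Z\|\to1,\qquad h(Z)\to\tfrac12\log(2\pi e).
\end{gather*}
Finitely many normalized quantities appear below, and all are bounded. We pass to a subsequence along which they converge, and we omit terms that vanish as $n\to\infty$.

Set $\theta^2=1-(1-u_0)^2/4$, and
\begin{gather*}
\beta=\frac u\gamma,\qquad a=1-\beta,\qquad v=1-\beta^2\gamma,\qquad S=a^2\gamma+v=1+\gamma-2u,\\
k=\frac{\theta a}{\sqrt S},\qquad \rho^2=k^2\gamma<1,\qquad \tau=\frac\beta k.
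\end{gather*}
Then $F_\gamma(u)=-\frac12\log v$, $r_\gamma(u)=\frac12\log(S/v)$ and $\tau^2\rho^2=1-v$. We write $x\lesssim y$ if $x\le Cy$, and $O(y)$ for a term of absolute value at most $Cy$, where $C$ depends only on $u_0$. The assumptions on $u$ give
\begin{equation}
\label{par}
\begin{gathered}
\beta\le c,\qquad \tau\le2c,\qquad v\ge\tfrac34,\qquad S\ge1,\qquad \beta S\le2,\\
\beta\sqrt S\le\tau\lesssim\sqrt\beta,\qquad \tau\sqrt S\lesssim1,\qquad u/\sqrt S\lesssim\tau.
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 1: The change of measure.} Let $\mu=\E\{Z|T\}$, $\nu=\E\{X|T\}$ and $W=Z-\mu$. A {\it link} is a coupling of $(T,Z)\sim P$ with a standard Gaussian vector $G$ that is independent of $T$. Given a link, let $U$ be $\tau G$ plus independent $\calN(0,(1-\tau^2)I_n)$ noise, and put
\[
\zeta=G-W,\qquad w=\|\zeta\|,\qquad j=\|\E\{\zeta|U,Z\}\|.
\]
The {\it defect} of the link is $\max\{j,w-\|\mu\|\}$. Fix a link whose defect is within $1/n$ of the infimum. Define $Q$ by the following steps, each using fresh randomness.
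\begin{enumerate}
\item Draw $(M,T)\sim P$, and let $X=\phi(M,T)$ and $V=-kX+N_1$, with $N_1\sim\calN(0,(1-\rho^2)I_n)$.
\item Draw $U$ given $(V,T)$ by a coupling that attains $\calW(V)$, and let $\Delta=U-V$.
\item Let $G=\tau U+N_2$, with $N_2\sim\calN(0,(1-\tau^2)I_n)$.
\item Draw $Z$ given $(G,T)$ according to the link, and let $Y=X+Z$.
\end{enumerate}
Under $Q$, each of the pairs $(M,T)$ and $(T,Z)$ has the same law as under $P$, and $(T,U,G,Z)$ has the law defined by the link. From now on, all quantities refer to $Q$. We claim that
\begin{equation}
\label{cheap}
I(M;Z|T)\le I(M;G|T)\le F_\gamma(u),\qquad Q\{\mbox{error}\}\to0.
\end{equation}
Since $\|V\|=1$, we have $I(M;U|T)\le I(M;V|T)\le-\frac12\log(1-\rho^2)$. Equivalently, $h(U|M,T)\ge\frac12\log[2\pi e(1-\rho^2)]$. Shannon's entropy power inequality gives $h(G|M,T)\ge\frac12\log(2\pi ev)$, and the first claim follows.

For the second, let $\varphi$ be the standard Gaussian density, and let $q$ denote densities under $Q$. By Bayes' rule,
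\[
q(U|M,T)=\frac{Q(M|U,T)}{Q(M|V,T)}\cdot\frac{\varphi(V)}{q(V|T)}\cdot\frac{\varphi(U)}{\varphi(V)}\cdot q(V|M,T).
\]
The first two factors have expectations at most one. The third is $e^{o(n)}$ in probability, because $|U|^2/n$ and $|V|^2/n$ tend to one. The law of large numbers applies to the fourth. So for every $\epsilon>0$, with probability tending to one,
\[
q(U|M,T)\le[2\pi e(1-\rho^2)]^{-n/2}e^{n\epsilon}.
\]
Discard the pairs $(m,t)$ for which this event has conditional probability below $1/2$. For each remaining pair, condition $U$ on the event, which at most doubles its density. By (F4), with $p$ close to one, the resulting vector $\tau U+N_2$ has $\calN_p\ge2\pi ev\cdot e^{-4\epsilon}$ for large $n$. By Markov's inequality, its density at its own value is at most $(2\pi ev)^{-n/2}e^{3n\epsilon}$, with probability tending to one. Finally, discard the event $|G|^2>n(1+\epsilon)$. In all, we have removed an event of vanishing probability, which depends only on $(M,T,U,G)$. What remains of the law of $(M,T,G)$ is at most $e^{n[F_\gamma(u)+4\epsilon]}P_{MT}\times\calN(0,I_n)$. The link maps this product measure to $P$. Hence
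\[
Q\{\mbox{error}\}\le o(1)+P\{Z\notin\calA_n\}+e^{n[F_\gamma(u)+4\epsilon]}P\{\mbox{error},\ Z\in\calA_n\},
\]
which tends to zero by (\ref{hyp}), if $\epsilon$ is small.

\medskip\noindent{\it Step 2: The slack in Fano's inequality.} Let $\tilde Y=Y-\mu-\nu$, and define
\[
\Omega=D(Q_{\tilde Y|T}\|\calN(0,SI_n)|Q_T),\qquad \Lambda^2=\Omega+\frac{\|\mu\|^2+\|\nu\|^2}{S},\qquad \ell=u+\ip XW.
\]
Here $\ell$ is the loss in correlation. We have $\|\tilde Y\|^2=S+2\ell-\|\mu\|^2-\|\nu\|^2$, and
\[
h(Y|T)=\tfrac12\log(2\pi S)+\frac{\|\tilde Y\|^2}{2S}-\Omega,\qquad h(Y|M,T)\ge h(Z)-\Rh-I(M;Z|T).
\]
By (\ref{cheap}) and Fano's inequality, $H(M|Y)=0$ in the limit, so $R\le I(M;Y|T)$. Also, $I(M;Z|T)=I(M;G|T)-I(M;G|Z)$, because $T$ is a function of $Z$, and $Z$ is drawn from $(G,T)$. Therefore
\begin{equation}
\label{fano}
R-\Rh-r_\gamma(u)\le\frac\ell S-I(M;G|Z)-\frac{\|\mu\|^2+\|\nu\|^2}{2S}-\Omega.
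\end{equation}
Since the decoder does not see $T$, we obtain in addition
\begin{equation}
\label{J}
J:=I(T;M,Y)\le I(T;Y)+H(M|Y)\le\Omega+\frac{\|\mu+\nu\|^2}{2S}\le\Lambda^2.
\end{equation}

\medskip\noindent{\it Step 3: The loss in correlation.} Let $b=\calW((aX+\sqrt vN)/\sqrt S)$, where $N$ is standard Gaussian and independent of $(M,T)$. Given $T$, the vector $V$ is distributed as $-\theta(aX+\sqrt vN)/\sqrt S$ plus independent Gaussian noise of variance $1-\theta^2$. By (F2), $\|\Delta\|\le b$, and
\[
\E\{-kX|V,T\}=\rho^2V+(1-\rho^2)\xi,\qquad \|\xi\|\lesssim b.
\]
Since $\|U\|=\|V\|$, we have $\ip V\Delta=-\|\Delta\|^2/2$, and so $\ip{-kX}{U}=\rho^2+O(b^2)$. Next, $\zeta$ has zero mean given $T$, so (F3) gives $\|\E\{\zeta|U,T\}\|\le\tau w$. Consequently,
\[
\ip{-kX}{\zeta}=\rho^2\ip U\zeta+O(\tau bw)=\rho^2\tau\ip G\zeta+O(\tau bw).
\]
Moreover, $\ip G\zeta=(w^2+\|\mu\|^2)/2$, because $\|W\|^2=1-\|\mu\|^2$. Using $W=G-\zeta$, $\tau\rho^2/k=u$ and $\tau/k\lesssim\beta S$, we get
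\begin{equation}
\label{loss}
\ell=\frac u2\left(w^2+\|\mu\|^2\right)+O\big(\beta S\,b(b+w)\big).
\end{equation}
We record two more estimates. The vector $\Gamma=\E\{W|M,T\}+\beta X$ equals $\E\{\tau\Delta-\zeta|M,T\}$, so
\begin{equation}
\label{Gamma}
\|\Gamma\|\le\tau(b+w).
\end{equation}
By (\ref{par}) and (\ref{loss}),
\begin{equation}
\label{chi}
\chi:=\|Z+\beta X\|^2-v=2\beta\big(\ell+\ip\mu\nu\big)\lesssim\Lambda^2+\beta(w^2+b^2).
\end{equation}

\medskip\noindent{\it Step 4: Resampling the help.} The purpose of this step is to prove that
\begin{equation}
\label{goal}
b\lesssim\Lambda,\qquad j\lesssim\Lambda,\qquad w-\|\mu\|\lesssim\Lambda.
\end{equation}
Draw $T'$ from $Q(T=\cdot\,|M,Y)$, independently of everything else given $(M,Y)$. Let $X'=\phi(M,T')$ and $Z'=Y-X'$. Given $M$, the pairs $(T,Z)$ and $(T',Z')$ are exchangeable. Draw also $T''$ from the conditional law of $T'$ given $(M,T)$, independently of everything else given $(M,T)$. Primes on other functions of $(M,T,Z)$ have the corresponding meaning. Put
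\[
\eta=\E\{Y|M,T\},\qquad \omega=\|\eta-\eta'\|,\qquad \delta=\|X-X'\|=\|Z-Z'\|,
\]
and $B=\Lambda+\sqrt\beta(w+b+\delta)$. By (\ref{J}) and (\ref{chi}), $J\le B^2$ and $\chi\lesssim B^2$. We first bound all three quantities in (\ref{goal}) in terms of $B$.

We have $I(T';M,T,Z)=I(T';M,Y)=J$, and $I(T'';T,Z,T'|M)=I(T';T|M)\le J$. With (\ref{cheap}), this gives
\begin{equation}
\label{infos}
I(Z;T')\le J,\quad I(Z;M,T')\le F_\gamma(u)+J,\quad I(Z;M,T',T'')\le F_\gamma(u)+2J.
\end{equation}

Exchangeability gives $\|Y-\eta\|=\|Y-\eta'\|$, and hence $\ip{Y-\eta}{\eta'-\eta}=\omega^2/2$. Also, $\ip{Y-\eta}{\eta''-\eta}=0$. The vector $\eta'-\eta''$ has norm at most $2\omega$. By the symmetry between $T'$ and $T''$, it is orthogonal to $X'+X''$ and to all functions of $(M,T)$. Since $Z-(Y-\eta)$ is such a function,
\[
\ip Z{\eta'-\eta''}=\frac{\omega^2}2.
\]
Similarly, $\ip Z{X'-X}=\ip Z{Z-Z'}=\delta^2/2$, and
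\[
\ip Z{X''-X}=\ip{\eta-X}{X'-X}=\tfrac12\ip{(\eta-X)-(\eta'-X')}{X'-X}\le\tfrac12(\omega+\delta)\delta.
\]
By the last bound in (\ref{infos}) and the maximum entropy property of the Gaussian law, every estimate of $Z$ from $(M,T',T'')$ has mean square error at least $ve^{-4J}\ge v-4J$. In particular,
\[
v-4J\le\left\|Z+\beta\frac{X'+X''}{2}-\frac{\eta'-\eta''}{8}\right\|^2\le v+\chi+\beta\left(\delta^2+\frac{\omega\delta}{2}\right)-\frac{\omega^2}{16}.
\]
Thus $\omega^2\lesssim B^2+\omega B$, that is, $\omega\lesssim B$. Since $Y-\eta=W+\beta X-\Gamma$, it follows from (\ref{Gamma}) that
\begin{equation}
\label{WW}
\|W-W'\|\le\omega+\beta\delta+2\|\Gamma\|\lesssim B,\qquad \delta\le\|W-W'\|+2\|\mu\|\lesssim B+\|\mu\|.
\end{equation}

We now build a competing link. By (\ref{infos}), $I(Z';T)\le J$. So by (F1), there is a standard Gaussian vector $G^\circ$, independent of $T$, with $\|G^\circ-Z'\|^2\le2J$. The triple $(T,Z,G^\circ)$ is a link, and we mark its associated quantities by a circle. Since $Z'=W'+\mu'$, (\ref{WW}) gives
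\[
\|\zeta^\circ-\mu'\|\lesssim B,\qquad\mbox{and so}\qquad w^\circ-\|\mu\|\lesssim B.
\]
The vector $\mu'$ is the conditional mean of a fresh sample from $P(Z=\cdot\,|T')$. Applying (F1) to that sample gives
\begin{align*}
\|\E\{\mu'|U^\circ,Z\}\|^2&\le2I(T';Z,U^\circ)\\
&\le2J+2I(G^\circ;U^\circ|Z)\le2J+\frac{\tau^2(w^\circ)^2}{1-\tau^2}.
\end{align*}
As $\tau\|\mu\|\le\tau\sqrt S\Lambda\lesssim\Lambda$, we conclude that $j^\circ\lesssim B$. Our original link has nearly minimal defect, so
\begin{equation}
\label{jw}
j\lesssim B,\qquad w-\|\mu\|\lesssim B.
\end{equation}

To bound $b$, note that $\|Z'+\beta X\|^2=\|Z+\beta X'\|^2=v+\chi+\beta\delta^2$. By (\ref{infos}) and exchangeability, $h(Z'|M,T)\ge\frac12\log(2\pi ev)-J$. The conditional divergence of $Z'+\beta X$ from $\calN(0,vI_n)$, given $(M,T)$, is therefore at most $J+(\chi+\beta\delta^2)/(2v)\lesssim B^2$. By (F1), there is a standard Gaussian vector $N$, independent of $(M,T)$, with
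\[
\|(X+Z')-(aX+\sqrt vN)\|\lesssim B.
\]
Furthermore, $\|X+Z'-\tilde Y\|\le\delta+\|\mu\|+\|\nu\|$, and $\calW(\tilde Y/\sqrt S)\le\sqrt{2\Omega}$ by (F1). The triangle inequality and (\ref{WW}) give
\begin{equation}
\label{b}
b\lesssim\Lambda+\frac{B+\|\mu\|+\|\nu\|}{\sqrt S}\lesssim B.
\end{equation}

Substituting (\ref{WW})--(\ref{b}) into the definition of $B$, and using $\sqrt\beta\|\mu\|\le\sqrt2\Lambda$, we find that $B\lesssim\Lambda+\sqrt\beta B$. For small enough $c$, this means that $B\lesssim\Lambda$, which proves (\ref{goal}). In particular, $w\lesssim\sqrt S\Lambda$ and $\tau w\lesssim\Lambda$.

\medskip\noindent{\it Step 5: A lower bound on $I(M;G|Z)$.} Let $\hat\zeta=\E\{\zeta|M,Z\}$ and $\bar\zeta=\zeta-\hat\zeta=G-\E\{G|M,Z\}$. Given $(T,U)$, the pair $(M,N_1)$ is independent of $(G,Z)$, so $\E\{\zeta|M,N_1,U,Z\}=\E\{\zeta|U,Z\}$. This implies that
\[
\|\hat\zeta\|\le j,\qquad \|\bar\zeta\|^2\ge w^2-j^2,\qquad |\ip\Delta{\bar\zeta}|\le bj.
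\]
The Gaussian vector $N_3=U-\tau G$ is independent of $(G,Z)$. Draw $\tilde G$ from $Q(G=\cdot\,|M,Z)$, independently of everything else given $(M,Z)$. By data processing and (F1), for every $\lambda\ge0$,
\begin{align}
I(M;G|Z)&=I(M;\tilde G|Z)\ge I(N_3;\tilde G,Z)\ge\tfrac12\|\E\{N_3|\tilde G,Z\}\|^2\nonumber\\
&\ge\lambda\ip{N_3}{\tilde G-W}-\tfrac12\lambda^2w^2=\lambda\ip{N_3}{\hat\zeta}-\tfrac12\lambda^2w^2.\label{var}
\end{align}
Since $\ip{N_3}{\zeta}=0$, $\ip X{\bar\zeta}=0$ and $U=-kX+N_1+\Delta$,
\[
\ip{N_3}{\hat\zeta}=-\ip{N_3}{\bar\zeta}=\tau\|\bar\zeta\|^2-\ip{N_1}{\bar\zeta}-\ip\Delta{\bar\zeta}.
\]
Now, $G=-\beta X+\tau N_1+\tau\Delta+N_2$. Compare the law of $(M,T,N_1,G)$ with the law obtained by deleting the term $\tau\Delta$. By convexity, their divergence is at most $\tau^2b^2/[2(1-\tau^2)]$. Under the second law, $N_1$ given $(M,T,G)$ is white Gaussian, with mean $\tau(1-\rho^2)(G+\beta X)/v$ and variance at most one. By the chain rule and (F1), $\E\{N_1|M,T,G\}$ differs from this mean by $O(\tau b)$ in norm. As $Z$ is drawn from $(G,T)$, we get
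\[
\ip{N_1}{\bar\zeta}=\frac{\tau(1-\rho^2)}{v}\|\bar\zeta\|^2+O(\tau bw).
\]
Choose $\lambda=\tau\rho^2(1-\tau^2)$, which is at most $\tau[1-(1-\rho^2)/v]$. By (\ref{goal}), $\ip{N_3}{\hat\zeta}\ge\lambda w^2-O(\Lambda^2)$. So (\ref{var}) becomes
\begin{equation}
\label{gain}
I(M;G|Z)\ge\frac{\lambda^2w^2}{2}-O(\tau\Lambda^2)=\frac{\alpha u^2w^2}{2S}-O(\tau\Lambda^2),
\end{equation}
where $\alpha=\theta^2a^2(1-\tau^2)^2\le1$.

\medskip\noindent{\it Step 6: Conclusion.} Substitute (\ref{loss}) and (\ref{gain}) into (\ref{fano}). The error term of (\ref{loss}) contributes $O(\beta\sqrt S\Lambda^2)=O(\tau\Lambda^2)$. The coefficient of $w^2$ is $(u-\alpha u^2)/(2S)\ge0$, and $w^2\le\|\mu\|^2+O(\sqrt S\Lambda^2)$ by (\ref{goal}). Since $u/\sqrt S\lesssim\tau$,
\[
R-\Rh-r_\gamma(u)\le-(1-2u+\alpha u^2)\frac{\|\mu\|^2}{2S}-\frac{\|\nu\|^2}{2S}-\Omega+O(\tau\Lambda^2).
\]
For small $c$, we have $1-\alpha\le(1-u_0)^2/2$, and so $1-2u+\alpha u^2\ge(1-u_0)^2/2$. The right--hand side is then at most $[-(1-u_0)^2/4+O(\tau)]\Lambda^2$. As $\tau\le2c$, this is non--positive once $c$ is small enough. This completes the proof of Lemma \ref{core}. $\Box$

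\subsection{The Reliability Function}

We now combine the two bounds.

\begin{theorem}
\label{thm3}
There are absolute constants $c_1,\gamma_0,\gamma_1>0$, such that the following hold for every $\Rh>0$.
\begin{enumerate}
\item[(a)] For every $\gamma>0$, with $\epsilon_\gamma=c_1\gamma/\sqrt{1+\gamma}$,
\begin{align}
\Eav(\Rh+r_\gamma(u))&=F_\gamma(u),& 0&<u\le\min\{\ucr,\epsilon_\gamma\},\label{ex1}\\
\Epk(\Rh+R_t)&=\Esp(R_t),& 0&<t\le\min\{\tcr,\epsilon_\gamma\}.\label{ex2}
\end{align}
\item[(b)] If $\gamma\ge\gamma_0$, these identities hold for all $0<u\le\ucr$ and $0<t\le\tcr$, that is, from the critical rates up to capacity.
\item[(c)] If $\gamma\le\gamma_1$, the left--hand sides are strictly larger than the right--hand sides for $u$ near $\ucr$ and $t$ near $\tcr$.
\item[(d)] The threshold $R_\infty=\sup\{R:\Eav(R)=\infty\}$ satisfies $C_\infty(\gamma)\le R_\infty-\Rh<C_0$. As $\gamma\to\infty$, uniformly in $\Rh$,
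\[
R_\infty=\Rh+\tfrac12\log\gamma+o(1/\gamma).
\]
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} For (a), the upper bounds follow from Theorem \ref{thm2} with $u_0=2/3$ and $c_1=c/2$, because $\ucr<1/2$ and $\tcr<1$. The lower bound in (\ref{ex1}) is Theorem \ref{thm1} with $\kappa=1$. The lower bound in (\ref{ex2}) is obtained, as in \cite{Merhav21}, by combining Lemma \ref{pipe} with an ordinary code. Part (b) follows because $\epsilon_\gamma\ge1$ for large $\gamma$.

For (c), we have $\ucr=\gamma/2+O(\gamma^2)$ and $\tcr=\gamma/2+O(\gamma^2)$ as $\gamma\to0$. Expanding (\ref{sp}) and (\ref{Fr}) around these stationary points gives
\[
g(\gamma)=\frac\gamma4+\frac{\gamma^2}{32}+O(\gamma^3),\qquad R_{\tcr}+\Esp(R_{\tcr})=\frac\gamma4-\frac{\gamma^2}{32}+O(\gamma^3).
\]
On the other hand, Theorem \ref{thm1} with $\kappa=1/2$ gives, for every $R'>0$,
\begin{align*}
R'+\Eav(\Rh+R')&\ge\tfrac12g(2\gamma)=\frac\gamma4+\frac{\gamma^2}{16}+O(\gamma^3),\\
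R'+\Epk(\Rh+R')&\ge\inf_{s\ge1}\left[d(s)+\tfrac12g(2\gamma/s)\right]=\frac\gamma4+O(\gamma^3).
\end{align*}
For small $\gamma$, both inequalities in (c) are therefore strict at the critical points. By continuity of these bounds and of the two curves, they remain strict nearby.

For (d), the lower bound was noted after Theorem \ref{thm1}, and $R_\infty<\Rh+C_0$ by (a). For any fixed $u\in(0,1)$, Theorem \ref{thm2}(a) applies for all large $\gamma$, and gives
\[
R_\infty-\Rh\le r_\gamma(u)=\frac12\log\gamma+\frac{(1-u)^2}{2\gamma}+O(\gamma^{-2}).
\]
Now let $u\uparrow1$. $\Box$\\

\noindent{\bf Discussion.}\\

\noindent{\it Comparison with a bit pipe.} By (\ref{ex2}), under the per--codeword constraint and at high rates, the helper is worth exactly a parallel noiseless pipe of rate $\Rh$. Under the expected constraint, it is worth more: as $R$ approaches capacity, $\Eav(R)/\Esp(R-\Rh)$ tends to $1+\gamma/2$.\\

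\noindent{\it What remains open.} At high SNR, $\Eav$ is infinite below $\Rh+\frac12\log\gamma$, and it is known above $\Rh+r_\gamma(\ucr)$. The interval between these rates has length $(1+o(1))/(8\gamma)$. We do not know $\Eav$ on this interval, nor whether $R_\infty$ equals $\Rh+\frac12\log\gamma$ exactly. The function $\Epk$ remains unknown below the critical rate. At low SNR, part (c) shows that a complete answer must differ from both formulas.

\section{The Modulo--Additive Channel}
\label{ma}

Let $Y_i=X_i\oplus Z_i$, with addition modulo $K$, where the $Z_i$ are independent with law $P$ and there is no input constraint. Let $K_P$ be the size of the support of $P$, and let $E(R)$ be the reliability function. In this model, the upper bound of \cite[Section 5.3]{Merhav21} is achievable.

\begin{theorem}
\label{thm4}
Let $K\ge2$, $\Rh>0$ and $0<R<\log K$, and put $h_0=\log K+\Rh-R$. If $h_0<\log K_P$, then
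\[
E(R)=\min\{D(Q\|P):\ H(Q)\ge h_0\}.
\]
If $h_0>\log K_P$, the error probability can be made zero.
\end{theorem}

The zero--error problem was studied by Lapidoth and Yan \cite{LY24}, who solved it with feedback, and without feedback for prime $K$. To handle every $K$, we use multilevel coding \cite{IH77}.\\

\noindent{\it Proof.} A message with decoding region ${\cal D}_m$ is decoded correctly for at most $e^{n\Rh}|{\cal D}_m|$ noise vectors. The average of this number over the messages is at most $e^{nh_0}$. So within a type class whose entropy exceeds $h_0$ by a fixed amount, errors occur with probability tending to one. This gives the upper bound.

For the lower bound, it suffices to correct, for all messages, every noise vector with empirical entropy at most $h_0-\epsilon$, where $\epsilon>0$ is arbitrarily small. Add $\lceil\sqrt n\rceil$ channel uses whose noise is described exactly and canceled. At a vanishing cost in rate, these carry a label of $O(\log n)$ nats to the decoder.

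Let $N(\cdot)$ denote the size of the type class of a string. Choose the largest $k\le n$ with $N(z_1^k)\le e^{n(\Rh-\epsilon/2)}$. The helper describes $z_1^k$, and the encoder cancels it. Appending a symbol multiplies $N$ by at most $n$, and $N(z_1^k)N(z_{k+1}^n)\le N(z)\le e^{n(h_0-\epsilon)}$. The residual noise therefore lies in a set $\calS$, determined by $k$ and the type of $z_{k+1}^n$, with
\[
|\calS|\le ne^{n(\log K-R-\epsilon/2)}.
\]
The label identifies $\calS$.

Write $K=p_1\cdots p_l$ as a product of primes, and expand every symbol in this mixed radix, least significant digit first. For members of $\calS$, let $N_i$ be the number of possible vectors of $i$--th digits, given the vectors of lower digits. By permutation symmetry, $N_i$ does not depend on the lower digits, and $\prod_iN_i=|\calS|$. Let $m_i$ be the least integer with $p_i^{m_i}\ge2lN_i$, and draw uniformly random linear maps $A_i:\mathbb F_{p_i}^n\to\mathbb F_{p_i}^{m_i}$. For a fixed member of $\calS$, with probability at least $1/2$, every $A_i$ separates its $i$--th digit vector from the other $N_i-1$ candidates. Hence there is a list of $\lceil n\log_2K\rceil+1$ tuples $(A_1,\ldots,A_l)$, such that each member of $\calS$ is separated by one of them. The label also names this tuple.

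The code consists of all vectors whose $i$--th digit vector lies in the kernel of $A_i$, for every $i$. Its size is at least $K^{n-1}/[(2l)^l|\calS|]$, which is enough for rate $R$ when $n$ is large. The decoder applies $A_1$ to $y\bmod p_1$, and thereby recovers the first digits of the noise and of the codeword. It subtracts both modulo $K$, divides by $p_1$, and repeats. No error occurs. $\Box$

\end{document}
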